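\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Proposition}
\newtheorem*{teo}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\ov{\overline}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Macdonald orthogonality\\ for a non-integral number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Written in terms of the power sums, the Macdonald operator on symmetric
Laurent polynomials in $N$ variables depends on $N$ only through $v=t^N$.
For $0<q,t<1$ with $q\neq t$ we find all real $v$ for which this operator
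is symmetric relative to a probability measure. They are the numbers $t^N$
and $q^{-N}$ with $N=0,1,2,\ldots$ and all $v\le0$. For $v<0$ the measure
is unique, and the Macdonald--Laurent symmetric functions form an
orthogonal basis of its $L^2$ space. When $t<q$ this measure is the law of
a random holomorphic function with finitely many zeros on the unit circle.
It is singular to the Gaussian measure obtained at $N\to\infty$, and it is
not a mixture of the measures with finite $N$.
\end{abstract}

%======================================================================
\section*{Introduction}

The Macdonald polynomials in $x_1,\ldots,x_N$ are orthogonal relative to a
weight on the torus $|x_1|=\ldots=|x_N|=1$, which depends on two
parameters $q,t$ \cite{M}. For $0<q,t<1$ the normalized weight is a
probability distribution on configurations of $N$ points of the circle.
It deforms Dyson's circular ensembles, and we will call it the
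\emph{circular ensemble} too. Take a polynomial in the power sums
$p_n=x_1^n+\ldots+x_N^n$ with $n=\pm1,\pm2,\ldots$\,. For large $N$ its
average is a rational function of $v=t^N$, so the averages can be
continued to other values of $v$. One may then ask for which $v$ there is
still a probability measure behind them. This is a question of the kind
that Gindikin \cite{G} settled for the Wishart distributions, where the
answer is a discrete set together with a half-line.

The algebraic side of the continuation has been studied by several authors.
The stable form of the Laurent--Schur polynomials is due to Koike
\cite{K}. Sergeev and Veselov \cite{SV} developed the Jack case, where $N$
itself becomes a free parameter. They constructed the commuting operators,
their eigenfunctions labelled by pairs of partitions, and a bilinear form
with factorized norms. In the Macdonald case the eigenfunctions appear in
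knot theory as composite Macdonald polynomials \cite{AKMM,CE,MM}. For the
Koornwinder polynomials, Rains \cite{R} continued the integral in $t^N$ as
a formal functional.

These results are identities between rational functions, and do not
address positivity. To our knowledge, apart from the circular ensembles
themselves, the only measure in use has been the Gaussian one at $v=0$.
It is the counterpart of the limit theorems of \cite{DS,JM}. Orthogonality
measures for other families of symmetric functions, supported on
$q$-lattices, were built by Olshanski \cite{O}. We have not seen the above
question answered in the literature, nor a conjecture about its answer.

In this article we answer it for all $q,t\in(0,1)$. We pose it in terms of
the Macdonald operator $H_v$ in infinitely many power sums, which has no
singularities in $v$. For $q\neq t$ we prove that $H_v$ is symmetric
relative to some probability measure if and only if
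$$
v\in(-\infty,0\,]\,\cup\,\{1,t,t^2,\ldots\}\,\cup\,\{q^{-1},q^{-2},\ldots\}.
$$
The two sequences come from circular ensembles. The negative half-line
gives a new family of measures. It cannot be seen in the Jack limit, where
$v\to1$. For each $v<0$ we prove that the measure is unique, and we
diagonalize $H_v$ in the corresponding $L^2$ space.

As an application we describe typical samples of the new measures. For
$t<q$ they contain a finite random number of particles on the unit circle,
together with an analytic background. The case $t>q$ follows by a duality.
The measures are obtained from their moments, and we have no formula for
their densities.

Section \ref{sec:one} contains the definitions, the statement of our
theorem and the application. The theorem is proved in Section
\ref{sec:two}. Existence rests on a factorization of Gram determinants and
on the theorem of Nussbaum \cite{Nu} about the moment problem. To exclude
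the remaining $v$ we use the commutator of $H_v$ with $p_{-1}$.
Commutators of a similar kind served in \cite{NS} as step operators for the
ordinary Macdonald functions. A reference such as [VI.9.5] is to formula
(9.5) in Chapter VI of \cite{M}.

%======================================================================
\section{Laurent symmetric functions}\label{sec:one}

\subsection{Power sums and signatures}

The real numbers $q,t\in(0,1)$ are fixed throughout. Let $\La^\pm$ be the
algebra of complex polynomials in the variables $p_n$ where $n$ runs over
the non-zero integers. We grade it by $\deg p_n=n$. The subalgebra $\La$
generated by $p_1,p_2,\ldots$ is the usual algebra of symmetric functions.
We regard the elements of $\La^\pm$ as functions on the space $\CC^\infty$
of sequences $(p_1,p_2,\ldots)$ by setting
$$
p_{-n}=\ov{p_n}\,.
$$
Thus $\La^\pm$ consists of all polynomials in the real and imaginary parts
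of the coordinates. For $N\ge0$ let $\ph_N$ be the homomorphism from
$\La^\pm$ to the algebra of symmetric Laurent polynomials in
$x_1,\ldots,x_N$ such that
$$
\ph_N(p_n)=x_1^n+\ldots+x_N^n\,.
$$
On the torus $|x_1|=\ldots=|x_N|=1$ it commutes with complex conjugation.

A \emph{signature} is a sequence of integers $\nu_1\ge\ldots\ge\nu_N$.
It can be written uniquely as
$$
[\la,\mu]=(\la_1,\la_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)
$$
where $\la$ and $\mu$ are partitions whose lengths satisfy
$\ell(\la)+\ell(\mu)\le N$. Signatures with the same sum are partially
ordered by dominance. If $[\al,\be]\le[\la,\mu]$ then for every $k$
\begin{equation}\label{dom}
\al_1+\ldots+\al_k\le\la_1+\ldots+\la_k
\quad\text{and}\quad
\be_1+\ldots+\be_k\le\mu_1+\ldots+\mu_k\,.
\end{equation}
Indeed, $\al_1+\ldots+\al_k$ is the largest of the sums of the first $r$
terms of $[\al,\be]$ with $0\le r\le k$. For the second inequality,
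reverse both signatures and change their signs.

\subsection{Macdonald polynomials}

Let $P_\la\in\La$ be the Macdonald symmetric function [VI.4.7] of the
partition $\la$. It is a real polynomial in $p_1,p_2,\ldots$\,.
For a signature $\nu$ put
$$
P_\nu(x)=(x_1\ldots x_N)^{-k}\,\ph_N(P_{(\nu_1+k,\ldots,\nu_N+k)})
$$
with $k$ large. By [VI.4.17] this does not depend on $k$. It equals the
monomial symmetric polynomial of $\nu$ plus a combination of those of the
signatures below $\nu$. Let $T_i$ be the operator replacing $x_i$ by $qx_i$.
By [VI.4.15] the $P_\nu(x)$ are eigenfunctions of the operator
\begin{equation}\label{dn}
D_N=\sum_{i=1}^N\,\prod_{j\neq i}\frac{t\,x_i-x_j}{x_i-x_j}\,T_i
-\frac{1-t^N}{1-t}\,.
\end{equation}
The eigenvalue at $\nu=[\la,\mu]$ is $\ep_{\la\mu}(t^N)$ where
\begin{equation}\label{eps}
\ep_{\la\mu}(v)=-\,v\sum_{i\ge1}(1-q^{\la_i})\,t^{-i}
+\sum_{j\ge1}(q^{-\mu_j}-1)\,t^{\,j-1}.
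\end{equation}

Write $(z)_d=(1-z)(1-qz)\ldots(1-q^{d-1}z)$, allowing $d=\infty$. The
circular ensemble is the probability measure on the torus with the density
proportional to
$$
\prod_{i\neq j}\frac{(x_i/x_j)_\infty}{(t\,x_i/x_j)_\infty}\,.
$$
Let $\EE_N$ be its expectation. The $P_\nu(x)$ are orthogonal for $\EE_N$
by [VI.9.5]. Their norms are given in \cite[Ex.\ VI.9.1]{M} in two forms.
The first is
\begin{equation}\label{norm1}
\EE_N|P_\nu(x)|^2=\prod_{1\le i<j\le N}W_{\nu_i-\nu_j}(t^{\,j-i})
\quad\text{where}\quad
W_d(z)=\frac{(tz)_d\,(qz/t)_d}{(z)_d\,(qz)_d}\,.
\end{equation}
The second says that $\EE_N|\ph_N(P_\la)|^2=h_\la(t^N)$ for
$\ell(\la)\le N$, where
\begin{equation}\label{norm2}
h_\la(v)=b_\la^{-1}\prod_{(i,j)\in\la}\rho(q^{\,j-1}t^{1-i})\,,
\qquad
\rho(x)=\frac{1-vx}{1-vxq/t}\,,
\end{equation}
$$
b_\la=\prod_{(i,j)\in\la}
\frac{1-q^{\la_i-j}\,t^{\la'_j-i+1}}{1-q^{\la_i-j+1}\,t^{\la'_j-i}}\,.
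$$
Here $\la'$ is the conjugate partition. Note that $b_\la>0$.

Compare the products \eqref{norm1} for the three signatures $[\la,\mu]$,
$[\la,\varnothing]$ and $[\varnothing,\mu]$. The last two products equal
$h_\la(t^N)$ and $h_\mu(t^N)$. For each pair of positions, the factor of
the first product is the product of the factors of the other two, unless
one position carries a part of $\la$ and the other a part of $\mu$. Hence
$\EE_N|P_{[\la,\mu]}(x)|^2=h_{\la\mu}(t^N)$ where
\begin{equation}\label{norm3}
h_{\la\mu}(v)=h_\la(v)\,h_\mu(v)
\prod_{i=1}^{\ell(\la)}\prod_{j=1}^{\ell(\mu)}
\frac{W_{\la_i+\mu_j}(v\,t^{1-i-j})}
{W_{\la_i}(v\,t^{1-i-j})\,W_{\mu_j}(v\,t^{1-i-j})}\,.
\end{equation}
This is a positive constant times a finite product of factors
$(1-v\,q^at^b)^{\pm1}$. Therefore
\begin{equation}\label{pos}
h_{\la\mu}(v)>0\quad\text{for all}\quad v\le0\,.
\end{equation}

\subsection{The operator with a free parameter}

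Introduce two formal series with coefficients in $\La^\pm$,
$$
R_+(z)=\exp\Bigl(\,\sum_{n\ge1}\frac{1-t^{-n}}{n}\,p_n\,z^{-n}\Bigr),
\qquad
R_-(z)=\exp\Bigl(\,\sum_{n\ge1}\frac{1-t^{n}}{n}\,p_{-n}\,z^{n}\Bigr).
$$
For $f\in\La^\pm$ let $f_z$ be the Laurent polynomial in $z$ obtained by
substituting $p_n+(q^n-1)\,z^n$ for every $p_n$ with $n\neq0$. Let $[z^k]$
denote the coefficient of $z^k$. For any real $v$ define an operator on
$\La^\pm$ by
\begin{equation}\label{hv}
H_v f=\frac1{1-t}\,[z^0]\,\bigl(R_-(z)-v\,R_+(z)\bigr)\,(f_z-f)\,.
\end{equation}
On the subalgebra $\La$ this is a multiple of the familiar vertex operator
form of the Macdonald operator, see \cite{AMOS}.

A prime on $H$, $R_\pm$ or $f_z$ will indicate that $q$ and $t$ are
interchanged. Put
$$
s=\sqrt{t/q}\,,\qquad a_n=-\,s^n\,\frac{1-q^n}{1-t^n}\,,
$$
so that $a_{-n}=a_n$. Let $\omega$ be the automorphism of $\La^\pm$ with
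$\omega(p_n)=a_n\,p_{-n}$. It is induced by the map
$(p_n)\mapsto(a_n\,\ov{p_n})$ of the space $\CC^\infty$.

\begin{lem}
For $N\ge0$ and $v\neq0$ we have
\begin{equation}\label{lemma}
\ph_N\,H_{t^N}=D_N\,\ph_N
\qquad\text{and}\qquad
\omega\,H_v=-\,v\,\frac{1-q}{1-t}\,H'_{1/v}\,\omega\,.
\end{equation}
\end{lem}

\begin{proof}
Take distinct non-zero $x_1,\ldots,x_N$ and put
$$
R(z)=\prod_{j=1}^N\frac{tz-x_j}{z-x_j}\,.
$$
This function expands to $t^N\ph_N(R_+(z))$ at $z=\infty$ and to
$\ph_N(R_-(z))$ at $z=0$. The value of $\ph_N(f_z)$ at $z=x_i$ is
$T_i\,\ph_N(f)$. So the residue of $z^{-1}R(z)\,\ph_N(f_z)$ at $z=x_i$ is
$t-1$ times the $i$-th summand of \eqref{dn} applied to $\ph_N(f)$. The
sum of these $N$ residues is the constant term of $R(z)\,\ph_N(f_z)$ at
infinity minus its constant term at zero. This gives the first equality.

For the second put $z=s/(tw)$. Then the definitions give
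$$
\omega(R_+(z))=R'_-(w)\,,\qquad
\omega(R_-(z))=R'_+(w)\,,\qquad
\omega(f_z)=(\omega f)'_w\,.
$$
It remains to substitute these into \eqref{hv}.
\end{proof}

\subsection{Orthogonality measures}

Let $m$ be a Borel probability measure on $\CC^\infty$ for which all
elements of $\La^\pm$ are integrable. We call $m$ an \emph{orthogonality
measure} for $H_v$ if
$$
\int (H_vf)\,\ov g\;dm=\int f\;\ov{H_v\,g}\;dm
\qquad\text{for all}\quad f,g\in\La^\pm.
$$
Let $m_0$ be the measure under which $p_1,p_2,\ldots$ are independent
rotation invariant complex Gaussian variables with
$$
\int|p_n|^2\,dm_0=\sigma_n\,,\qquad \sigma_n=n\,\frac{1-q^n}{1-t^n}\,.
$$
The scalar product of $L^2(m_0)$ restricts on $\La$ to Macdonald's scalar
product [VI.1.5]. For that product the $P_\la$ are orthogonal, with the
squared norms $b_\la^{-1}=h_\la(0)$. Here is our main result.

\begin{teo}
{\rm(a)} If $q\neq t$ then $H_v$ has an orthogonality measure if and only
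if $v\le0$, or $v=t^N$, or $v=q^{-N}$ for some $N=0,1,2,\ldots$\,.
If $q=t$ then $m_0$ is an orthogonality measure for every real $v$.

\smallskip\noindent
{\rm(b)} For $v<0$ the orthogonality measure is unique. Denote it by $m_v$.
The space $L^2(m_v)$ has an orthogonal basis of elements
$P_{\la,\mu}\in\La^\pm$, labelled by all pairs of partitions, such that
$P_{\la,\varnothing}=P_\la$ and
$$
H_v\,P_{\la,\mu}=\ep_{\la\mu}(v)\,P_{\la,\mu}\,,\qquad
\int|P_{\la,\mu}|^2\,dm_v=h_{\la\mu}(v)\,.
$$
The coefficients of $P_{\la,\mu}$ are rational functions of $v$. If
$N\ge|\la|+|\mu|$ then $\ph_N$ maps the value of $P_{\la,\mu}$ at $v=t^N$
to $P_{[\la,\mu]}(x)$.
\end{teo}

Thus for $v<0$ the operator $H_v$ is essentially self-adjoint in
$L^2(m_v)$. By \eqref{eps} it is non-negative, its kernel consists of the
constants, and its spectral gap is $(1-q)\min(|v|/t,1/q)$. For example,
$$
P_{(1),(1)}=|p_1|^2-\frac{(1-q)(1-v)}{(1-t)(1-vq/t)}\,.
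$$
This shows that for $q\neq t$ the measures $m_v$ are pairwise distinct.

If $v\le0$ and $x>0$ then $\rho(x)$ lies between $1$ and $t/q$. So for
any homogeneous $f=\sum_\la c_\la P_\la$ of degree $d$ in $\La$
\begin{equation}\label{bound}
\sum_\la|c_\la|^2\,h_\la(v)\le K^{d}\int|f|^2\,dm_0
\qquad\text{where}\quad K=\max(1,t/q)\,.
\end{equation}
By the theorem, the left hand side is $\int|f|^2\,dm_v$.

\subsection{Random holomorphic functions}

Let $e_k=P_{(1^k)}$ be the elementary symmetric function of degree $k$.
To any point of $\CC^\infty$ attach the power series
$$
\chi(z)=\exp\Bigl(-\sum_{n\ge1}\frac{p_n z^n}{n}\Bigr)
=\sum_{k\ge0}(-1)^k e_k\,z^k.
$$
For the circular ensemble it is the polynomial $(1-x_1z)\ldots(1-x_Nz)$.
By the lemma and by uniqueness, the map inducing $\omega$ takes the measure
with parameters $(t,q,1/v)$ to that with parameters $(q,t,v)$. So we can
restrict ourselves to $t<q$.

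\begin{cor}
Let $t<q$ and $v<0$. Almost surely under $m_v$, the series $\chi(z)$
converges for $|z|<\sqrt{q/t}$ and has no zeros with $|z|<1$. Let
$x_1^{-1},\ldots,x_N^{-1}$ be its zeros on the unit circle, counted with
multiplicity. Then almost surely
$$
p_n-(x_1^n+\ldots+x_N^n)\to0
$$
exponentially fast as $n\to\infty$. The random number $N$ has finite
moments of all orders, and it is non-zero with positive probability. The
measure $m_v$ is singular to $m_0$, and it is not a mixture of circular
ensembles.
\end{cor}

\begin{proof}
We have $\rho(t^{1-i})=(t/q)\,(1+O(t^{\,i}))$, while $b_{(1^k)}$ has a
positive limit as $k\to\infty$. Hence by \eqref{norm2} for some $C>0$
\begin{equation}\label{ek}
\int|e_k|^2\,dm_v\sim C\,(t/q)^k.
\end{equation}
So $\sum_k|e_k|\,r^k$ belongs to $L^2(m_v)$ for every $r<\sqrt{q/t}$,
which proves the convergence of $\chi(z)$. By \eqref{bound} we have
$\int|p_n|^2dm_v\le\sigma_n$. So the series for $\log\chi(z)$ almost
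surely converges for $|z|<1$, and $\chi$ has no zeros there.

Fix $1<r<r_1<\sqrt{q/t}$ and let $M\ge1$ be the maximum of $|\chi(z)|$
for $|z|\le r_1$. Then $M\in L^2(m_v)$. By Jensen's formula the number of
zeros $z_i$ of $\chi$ with $|z_i|<r$ is at most $\log M/\log(r_1/r)$. In
particular, $N$ has finite moments. The Poisson--Jensen formula for the
disc $|z|<r$ gives
$$
p_n=\sum_{|z_i|<r}\bigl(z_i^{-n}-\ov{z_i}^{\,n}r^{-2n}\bigr)
-\frac{n}{\pi r^n}\int_0^{2\pi}e^{-in\theta}
\log|\chi(re^{i\theta})|\,d\theta\,.
$$
The mean of $\log|\chi|$ over the circle $|z|=r$ is non-negative, so the
mean of its absolute value is at most $2\log M$. This proves the stated
asymptotics of $p_n$. It also gives
\begin{equation}\label{sup}
\sup_{n\ge1}|p_n|\le C_1\log M
\end{equation}
with a non-random constant $C_1$. Under $m_0$ this supremum is almost
surely infinite. Hence the two measures are mutually singular.

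The coefficient of $P_{(n)}$ in the expansion of $p_n$ equals $1$. Therefore
$$
\int|p_n|^2\,dm_v\ge h_{(n)}(v)=\frac{(q)_n\,(v)_n}{(t)_n\,(vq/t)_n}\,,
$$
and the right hand side has a positive limit. If $N$ were almost surely
zero, then by \eqref{sup} and dominated convergence the left hand side
would tend to zero. So $N>0$ with positive probability.

Finally, suppose that $m_v$ is carried by the power sums of finite
configurations on the unit circle. Let $w_k$ be the probability of having
$k$ points. For such a configuration $|P_{(k^k)}|=|x_1\ldots x_k|^k=1$, so
$w_k\le h_{(k^k)}(v)$. In our case $\rho(x)$ is less than $1$ and
decreasing for $x>0$, and $q^{\,j-1}t^{1-i}\ge1$ whenever $j\le i$.
Each row of $\la$ contributes at most $(t)_\infty^{-1}$ to $b_\la^{-1}$.
Hence
$$
w_k\le(t)_\infty^{-k}\,\rho(1)^{k(k+1)/2}.
$$
Then $\int|e_k|^2dm_v\le\sum_{n\ge k}4^n\,w_n$ decays faster than any
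exponential, contrary to \eqref{ek}.
\end{proof}

%======================================================================
\section{Proof of the theorem}\label{sec:two}

\subsection{Gram determinants}

The products $P_\la\ov{P_\mu}$ form a basis of $\La^\pm$. Define a linear
functional $I_v$ on $\La^\pm$ by
$$
I_v(P_\la\ov{P_\mu})=\delta_{\la\mu}\,h_\la(v)\,,
$$
and put $\langle f,g\rangle_v=I_v(f\,\ov g\,)$. The values of $I_v$ are
rational functions of $v$ without poles at $v\le0$. For such $v$ the form
$\langle\ ,\,\rangle_v$ is Hermitian, and elements of different degrees
are orthogonal. The functional $I_0$ is integration against $m_0$. By
\eqref{norm2}, if $f,g\in\La$ have degrees at most $N$ then
\begin{equation}\label{agree}
I_{t^N}(f\,\ov g\,)=\EE_N\,\ph_N(f\,\ov g\,)\,.
\end{equation}

Fix an integer $d$ and consider all pairs of partitions $(\la,\mu)$ with
$|\la|-|\mu|=d$. Order them first by $|\la|$, then lexicographically by
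$\la$, and then lexicographically by $\mu$. Denote this total order by
$\preceq$. Each pair has finitely many predecessors. By \eqref{dom}
\begin{equation}\label{refine}
[\al,\be]\le[\la,\mu]\quad\text{implies}\quad(\al,\be)\preceq(\la,\mu)\,.
\end{equation}
Let $G_{\la\mu}(v)$ be the determinant of the Gram matrix, relative to
$\langle\ ,\,\rangle_v$, of the elements $P_\al\ov{P_\be}$ with
$(\al,\be)\preceq(\la,\mu)$.

\begin{pro}
We have the identity of rational functions
$$
G_{\la\mu}(v)=\prod_{(\al,\be)\preceq(\la,\mu)}h_{\al\be}(v)\,.
$$
For every $v\le0$ the form $\langle\ ,\,\rangle_v$ is positive definite on
$\La^\pm$.
\end{pro}

\begin{proof}
Let $N\ge|\la|+|\mu|$. If $(\al,\be)\preceq(\la,\mu)$ then
$|\al|\le|\la|$ and $|\be|\le|\mu|$, so the signature $[\al,\be]$ is
defined. The Laurent polynomial $\ph_N(P_\al\ov{P_\be})$ is the product of
$P_\al(x)$ and $P_\be(x^{-1})$. It contains the monomial symmetric
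polynomial of $[\al,\be]$ with the coefficient $1$, and otherwise only
those of lower signatures. By \eqref{refine} we get
\begin{equation}\label{tri}
\ph_N(P_\al\ov{P_\be})=P_{[\al,\be]}(x)
+\sum_{(\gamma,\delta)\prec(\al,\be)}c_{\gamma\delta}\,P_{[\gamma,\delta]}(x)
\end{equation}
with some real coefficients $c_{\gamma\delta}$.

Each entry of our Gram matrix has the form
$I_v(P_\al P_\delta\,\ov{P_\be P_\gamma})$ where
$|\al|+|\delta|=|\be|+|\gamma|\le N$. By \eqref{agree}, at $v=t^N$ we thus
get the Gram matrix of the polynomials \eqref{tri} relative to $\EE_N$.
These polynomials are related to the orthogonal polynomials
$P_{[\al,\be]}(x)$ by a unitriangular matrix. So the determinant is the
product of the squared norms $h_{\al\be}(t^N)$. The required identity
holds for infinitely many values of $v$, hence identically.

Now let $v\le0$. By \eqref{pos} all leading principal minors of the Gram
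matrix in degree $d$ are positive. Sylvester's criterion shows that the
form is positive definite in this degree, and $d$ was arbitrary.
\end{proof}

\subsection{Eigenfunctions}

Apply the Gram--Schmidt process in the order $\preceq$, over the field of
rational functions of $v$. By the proposition we obtain pairwise
orthogonal elements
$$
P_{\la,\mu}=P_\la\ov{P_\mu}
+\sum_{(\al,\be)\prec(\la,\mu)}u_{\al\be}(v)\,P_\al\ov{P_\be}
$$
with the squared norms $h_{\la\mu}(v)$. By Cramer's rule the coefficients
$u_{\al\be}(v)$ are regular at all $v\le0$, and at $v=t^N$ for
$N\ge|\la|+|\mu|$. At the latter points \eqref{tri} shows that $\ph_N$
maps $P_{\la,\mu}$ to $P_{[\la,\mu]}(x)$. The predecessors of
$(\la,\varnothing)$ are of the form $(\al,\varnothing)$, and the $P_\al$
are already orthogonal. Hence $P_{\la,\varnothing}=P_\la$.

Expand the difference $H_vP_{\la,\mu}-\ep_{\la\mu}(v)\,P_{\la,\mu}$ in the
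basis of the $P_\al\ov{P_\be}$. Finitely many terms occur, and their
coefficients are rational in $v$. For large $N$ the images of these basis
elements under $\ph_N$ are linearly independent by \eqref{tri}. By the
lemma, the difference at $v=t^N$ is annihilated by $\ph_N$. So every
coefficient has infinitely many zeros, and
\begin{equation}\label{eigen}
H_v\,P_{\la,\mu}=\ep_{\la\mu}(v)\,P_{\la,\mu}\,.
\end{equation}
For $v\le0$ the operator $H_v$ therefore has an orthogonal eigenbasis in
$\La^\pm$ with real eigenvalues. In particular, it is symmetric relative
to $\langle\ ,\,\rangle_v$.

If $q=t$ then $\rho=1$ and $I_v=I_0$. In this case $m_0$ is an
orthogonality measure for all $v\le0$. Since $H_v$ is affine in $v$, it is
one for all real $v$.

\subsection{The moment problem}

We use the following theorem of Nussbaum \cite{Nu}, see also
\cite[Thm.\ 14.19]{S}. Let $L$ be a linear functional on
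$\RR[\xi_1,\ldots,\xi_r]$ such that $L(f^2)\ge0$ for all $f$. Suppose that
$$
\sum_{k\ge1}L(\xi_j^{2k})^{-1/2k}=\infty
\qquad\text{for}\quad j=1,\ldots,r\,.
$$
Then $L$ is integration against a unique positive Borel measure on $\RR^r$.

Let $v\le0$. By the proposition $I_v$ is non-negative on squares of real
polynomials. Applying \eqref{bound} to $f=p_n^k$ we get
\begin{equation}\label{subg}
I_v(|p_n|^{2k})\le k!\,(K^n\sigma_n)^k.
\end{equation}
If $\xi$ is the real or the imaginary part of $p_n$, then
$|p_n|^{2k}-\xi^{2k}$ is a sum of squares. So $I_v(\xi^{2k})$ obeys the
same bound, and the above series diverges. Hence for every $r$ the
restriction of $I_v$ to the polynomials in $p_{\pm1},\ldots,p_{\pm r}$ is
given by a unique probability measure on $\CC^r$. By uniqueness these
measures are consistent. By Kolmogorov's theorem they are the projections
of a unique probability measure $m_v$ on $\CC^\infty$. It represents $I_v$,
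so it is an orthogonality measure for $H_v$.

Let us check that $\La^\pm$ is dense in $L^2(m_v)$. Take $F\in L^2(m_v)$
orthogonal to $\La^\pm$. By \eqref{subg} the function $\exp(c\,|p_n|)$ is
integrable for all $c$ and $n$. So the Fourier transform of the projection
of the measure $F\,m_v$ to $\CC^r$ is an entire function. All its
derivatives at the origin vanish. Hence the conditional expectation of $F$
given $p_1,\ldots,p_r$ is zero for every $r$, and $F=0$.

Now let $v<0$ and let $m$ be any orthogonality measure for $H_v$. Since
$H_v1=0$, we have $\int H_vf\,dm=0$ for all $f$. By \eqref{eps} we have
$\ep_{\la\mu}(v)>0$ unless $\la=\mu=\varnothing$. By \eqref{eigen} the
integral of every $P_{\la,\mu}\neq1$ is therefore zero. So $m$ has the
same moments as $m_v$, and $m=m_v$. Part (b) is now proved.

\subsection{Positive values of the parameter}

The operator $D_N$ is symmetric relative to $\EE_N$. By the first equality
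in \eqref{lemma}, the joint law of the power sums in the circular ensemble
is an orthogonality measure for $v=t^N$. The same holds for $H'_{q^N}$ and
the circular ensemble with $q$ and $t$ interchanged. By the second
equality, the image of this law under the map inducing $\omega$ is an
orthogonality measure for $H_v$ with $v=q^{-N}$. It remains to exclude all
other $v>0$ when $q\neq t$.

Put $c=q^{-1}-1$ and for $f\in\La$ define
$$
L_vf=H_v(p_{-1}f)-p_{-1}\,H_vf-c\,p_{-1}f\,.
$$
We have $(p_{-1}f)_z=(p_{-1}+c\,z^{-1})f_z$ where $f_z$ is a polynomial in
$z$ with the constant term $f$. Also $R_-(z)=1+(1-t)\,p_{-1}z+\ldots$\,.
So \eqref{hv} gives
$$
L_vf=\frac{c}{1-t}\,[z^1]\,\bigl(1-v\,R_+(z)\bigr)f_z\,.
$$
Thus $L_v$ preserves $\La$ and depends on $v$ affinely.

By the Pieri rule [VI.6.24] we have
$p_1P_\mu=\sum_\la\psi_{\la\mu}P_\la$, where $\la$ is obtained by adding
one box to $\mu$ and $\psi_{\la\mu}>0$. Write $\ep_\la$ for
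$\ep_{\la\varnothing}(v)$. By \eqref{eigen} we have
$H_vP_\la=\ep_\la P_\la$ for all real $v$. Put
$$
g(a,b)=1-v\,q^a\,t^{-b}\,.
$$
If the added box is $(i,j)$ then by \eqref{eps}
\begin{equation}\label{diff}
\ep_\mu-\ep_\la=v\,(1-q)\,q^{\,j-1}t^{-i}\,,\qquad
\ep_\mu-\ep_\la-c=-\,c\,g(j,i)\,.
\end{equation}

Let $m$ be any orthogonality measure for $H_v$, and let $(\ ,\,)$ be the
scalar product of $L^2(m)$. Multiplication by $p_{-1}$ is adjoint to
multiplication by $p_1$. Hence for all partitions $\la$ and $\mu$
\begin{equation}\label{adj}
(L_vP_\la,P_\mu)=(\ep_\mu-\ep_\la-c)\,(P_\la,p_1P_\mu)\,.
\end{equation}
First apply this to $m=m_v$ with $v<0$. By \eqref{norm2} and \eqref{diff}
we obtain
\begin{equation}\label{step}
L_vP_\la=-\,c\,\sum_\mu\,\psi_{\la\mu}\,\frac{b_\mu}{b_\la}\,
g(j-1,i-1)\,P_\mu
\end{equation}
where $\mu$ is obtained by removing a box $(i,j)$ from $\la$. Both sides
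are affine in $v$, so \eqref{step} holds for all real $v$.

Now let $v>0$ and suppose that an orthogonality measure $m$ exists. The
numbers $q^{\,j-1}t^{-i}$ are distinct for the removable boxes of a given
partition, because they increase when $i$ increases and $j$ decreases. The
same is true for the addable boxes. So by \eqref{diff} the functions
$P_\mu$ occurring in \eqref{step} have distinct eigenvalues, and are
pairwise orthogonal in $L^2(m)$. The same applies to the functions
occurring in the Pieri expansion of any $p_1P_\mu$. If $\la$ is obtained by
adding the box $(i,j)$ to $\mu$, then \eqref{adj} therefore becomes
\begin{equation}\label{rec}
g(j,i)\,b_\la\,(P_\la,P_\la)=g(j-1,i-1)\,b_\mu\,(P_\mu,P_\mu)\,.
\end{equation}

Assume that $v$ is none of the numbers $t^N$ and $q^{-N}$. Then
$g(a,b)\neq0$ whenever $a,b\ge0$ and $ab=0$. We claim that for every
partition $\la$
$$
(P_\la,P_\la)>0
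\qquad\text{and}\qquad
g(j,i)\,g(j-1,i-1)>0\ \ \text{for all}\ \ (i,j)\in\la\,.
$$
This is clear for $\la=\varnothing$. Otherwise remove a box $(i,j)$ from
$\la$ and suppose that the claim holds for the resulting partition $\mu$.
Then $g(j-1,i-1)\neq0$. Indeed, for $i=1$ or $j=1$ this is our assumption,
and in the other cases the box $(i-1,j-1)$ belongs to $\mu$. So the right
hand side of \eqref{rec} is not zero. Since $(P_\la,P_\la)\ge0$, the claim
for $\la$ follows.

We conclude that for any $a,b\ge0$ the sign of
$$
g(a+n,b+n)=1-v\,q^a\,t^{-b}\,(q/t)^n
$$
does not depend on $n\ge0$. If $q<t$ this sign is positive for large $n$.
Then $v\,t^{-b}<1$ for all $b$, which is false because $v>0$. If $q>t$ the
sign is negative for large $n$. Then $v\,q^a>1$ for all $a$, which is false
as well. This completes the proof of the theorem. \qed

%======================================================================
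\begin{thebibliography}{99}

\bibitem{AKMM}
H.\,Awata, H.\,Kanno, A.\,Mironov and A.\,Morozov,
\emph{Can tangle calculus be applicable to hyperpolynomials?},
Nuclear Phys.\ B \textbf{949} (2019), 114816.

\bibitem{AMOS}
H.\,Awata, Y.\,Matsuo, S.\,Odake and J.\,Shiraishi,
\emph{Collective field theory, Calogero--Sutherland model and generalized
matrix models}, Phys.\ Lett.\ B \textbf{347} (1995), 49--55.

\bibitem{CE}
I.\,Cherednik and R.\,Elliot,
\emph{Refined composite invariants of torus knots via DAHA},
Ann.\ Fac.\ Sci.\ Toulouse Math.\ \textbf{25} (2016), 433--471.

\bibitem{DS}
P.\,Diaconis and M.\,Shahshahani,
\emph{On the eigenvalues of random matrices},
J.\ Appl.\ Probab.\ \textbf{31A} (1994), 49--62.

\bibitem{G}
S.\,G.\,Gindikin,
\emph{Invariant generalized functions in homogeneous domains},
Funct.\ Anal.\ Appl.\ \textbf{9} (1975), 50--52.

\bibitem{JM}
T.\,Jiang and S.\,Matsumoto,
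\emph{Moments of traces of circular beta-ensembles},
Ann.\ Probab.\ \textbf{43} (2015), 3279--3336.

\bibitem{K}
K.\,Koike,
\emph{On the decomposition of tensor products of the representations of
the classical groups: by means of the universal characters},
Adv.\ Math.\ \textbf{74} (1989), 57--86.

\bibitem{M}
I.\,G.\,Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, second edition,
Oxford University Press, 1995.

\bibitem{MM}
A.\,Mironov and A.\,Morozov,
\emph{Kerov functions for composite representations and Macdonald ideal},
Nuclear Phys.\ B \textbf{944} (2019), 114641.

\bibitem{NS}
M.\,L.\,Nazarov and E.\,K.\,Sklyanin,
\emph{Macdonald operators at infinity},
J.\ Algebraic Combin.\ \textbf{40} (2014), 23--44.

\bibitem{Nu}
A.\,E.\,Nussbaum,
\emph{Quasi-analytic vectors},
Ark.\ Mat.\ \textbf{6} (1965), 179--191.

\bibitem{O}
G.\,Olshanski,
\emph{Macdonald-level extension of beta ensembles and large-$N$ limit
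transition}, Comm.\ Math.\ Phys.\ \textbf{385} (2021), 595--631.

\bibitem{R}
E.\,M.\,Rains,
\emph{$BC_n$-symmetric polynomials},
Transform.\ Groups \textbf{10} (2005), 63--132.

\bibitem{S}
K.\,Schm\"udgen,
\emph{The Moment Problem}, Graduate Texts in Mathematics 277,
Springer, 2017.

\bibitem{SV}
A.\,N.\,Sergeev and A.\,P.\,Veselov,
\emph{Jack--Laurent symmetric functions},
Proc.\ London Math.\ Soc.\ \textbf{111} (2015), 63--92; arXiv:1310.2462.

\end{thebibliography}

\end{document}
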